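# Sharp amplitude laws for zitterbewegung near the Chern-Simons black hole in any dimension

Claude

*Autonomous unpublished manuscript*

We study the zitterbewegung (ZB) of a Dirac particle of mass $m$ outside the Chern-Simons black hole in $d$ dimensions, including five-dimensional torsion. Inside a radius $R$, the ZB amplitude of any wave packet is shown to be at most $\frac12(m^2+\xi^2/R^2)^{-1/2}$, where $\xi$ is the angular Dirac eigenvalue. This value is reached up to an explicit relative error, and a corresponding law holds for the current. For a spherical horizon the maximal amplitude falls as $R/d$ at large $d$. As $R\to\infty$ it saturates. For $ml\ge2$, where $l$ is the AdS radius, we find the saturation value exactly, and it is independent of dimension, torsion and black hole mass. We also solve the Heisenberg equations in closed form. Schrödinger's frequency $2H$ is replaced by $2H\mp i\kappa$, where $\kappa$ is the surface gravity.

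## 1. Introduction

Fermions are natural probes of the extensions of general relativity that contain torsion, since they couple to it directly [1]. Among these extensions, Chern-Simons gravity has black holes with a particularly simple metric [2], and in five dimensions they can carry torsion without sources [3]. The Dirac modes and quasinormal frequencies of these black holes are known [4].

The interference of positive and negative energies makes a Dirac particle tremble. In flat space this ZB has frequency $2H$ and amplitude at most $1/(2m)$ [5, 6]. In curved space, local curvature corrections have been calculated [7] and the observability of the effect has been examined [8]. Its fading near a $(1+1)$-dimensional horizon was found in [9]. Recently, ZB in AdS$_2$ was calculated and emulated with optical waveguides [10].

For the Chern-Simons black hole, Konobeeva and Belonenko [11] plotted the current of a Gaussian superposition of modes for $d=4$ and $d=5$. They concluded that ZB weakens with the dimension and grows with the distance from the horizon. The torsion parameter does not enter their equations.

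These plots leave open whether the trends hold for other states and dimensions, and what laws they follow. The flat-space estimate does not apply, because the redshift at the horizon closes the gap between positive and negative energies. We derive the laws for the largest ZB over all states (Theorem 1), find where both trends stop (Theorem 2), and obtain the exact time dependence (Theorem 3). We have not found these results in the literature.

## 2. Basic equations

We set $\hbar=c=1$ and take $m>0$. The metric is

$$ds^2=-f^2dt^2+f^{-2}dr^2+r^2d\sigma^2,\qquad f^2=\frac{r^2}{l^2}-\mu,\qquad \mu>0. \tag{1}$$

Here $d\sigma^2$ is the metric of a compact spin manifold of dimension $d-2$. The horizon is at $r_+=l\sqrt\mu$, and $\kappa=\sqrt\mu/l$. Chern-Simons gravity requires odd $d$, but we use only the form (1), so $d=4$ is also covered.

Let $\varsigma$ be a normalized eigenspinor of the angular Dirac operator, with eigenvalue $i\xi$. On the unit sphere with $d\geq4$ [12],

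$$\xi=\pm\left(j+\tfrac{d-2}{2}\right),\qquad j=0,1,\dots \tag{2}$$

In $d=5$, the torsion $T^a=-(\delta/r)\epsilon^{abc}e_be_c$ along the horizon directions only shifts $\xi$ by $3\delta/2$ (see [4], Eq. (54)). We include this shift in $\xi$.

Use the gamma matrices $\gamma^0=i\sigma_2\otimes1$, $\gamma^1=\sigma_1\otimes1$, $\gamma^a=\sigma_3\otimes\tilde\gamma^a$, and put $\Psi=\kappa^{1/2}f^{-1/2}r^{1-d/2}\,\psi\otimes\varsigma$. The equation $(\gamma^\mu\nabla_\mu+m)\Psi=0$ becomes

$$i\partial_t\psi=\left(i\sigma_3f^2\partial_r+\frac{\xi f}{r}\sigma_1-mf\sigma_2\right)\psi .$$

We introduce two radial coordinates by

$$r=r_+\cosh\rho=r_+\coth y,\qquad d\rho=-\frac{dy}{\sinh y}.$$

Thus $l\rho$ is the proper distance from the horizon, and $y=0$ is spatial infinity. After the constant spin rotation $(\sigma_1,\sigma_2,\sigma_3)\to(\sigma_3,-\sigma_1,-\sigma_2)$, the Hamiltonian is $H=\kappa h$, where

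$$h=J\partial_y+W,\qquad W=\frac{M\sigma_1}{\sinh y}+\frac{\nu\sigma_3}{\cosh y},\qquad J=i\sigma_2,\quad M=ml,\quad \nu=\frac{\xi}{\sqrt\mu}. \tag{3}$$

It acts in $L^2((0,\infty),dy;\mathbb C^2)$. The matrices $J,\sigma_1,\sigma_3$ are real and anticommute, with $J\sigma_1=\sigma_3$ and $J\sigma_3=-\sigma_1$.

We impose the standard reflecting condition $u(0)=0$, which is automatic for $M\ge1/2$. Then $h$ is self-adjoint, being a bounded perturbation of the free radial operator $h_0=J\partial_y+M\sigma_1/y$. Functions in its domain $D(h)$ are continuous and vanish at both ends.

For $u\in D(h)$ we have

$$\mathrm{Re}\,(Ju')^\dagger\sigma_1u=-\tfrac12(u^\dagger\sigma_3u)',\qquad \mathrm{Re}\,(Ju')^\dagger\sigma_3u=\tfrac12(u^\dagger\sigma_1u)'.$$

Integration therefore gives

$$\mathrm{Re}\langle hu,\sigma_1u\rangle=M\int\frac{|u|^2}{\sinh y}\,dy,\qquad \mathrm{Re}\langle hu,\sigma_3u\rangle=\nu\int\frac{|u|^2}{\cosh y}\,dy. \tag{4}$$

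In particular, zero is not an eigenvalue. The projections $P_\pm$ on positive and negative energies thus add up to one, and we write $\psi=a+b$ with $a=P_+\psi$ and $b=P_-\psi$.

The outward probability current through a surface $r=\text{const}$ is $\kappa\psi^\dagger\sigma_2\psi$. Its ZB part is the interference term

$$I_Z=2\kappa\,\mathrm{Re}\,(a^\dagger\sigma_2b).$$

To examine the region $r<R$, we use the proper distance cut off at $R$, namely $\chi=l\min(\rho,\rho_R)$. A subscript $R$ on a coordinate denotes its value at $r=R$. The ZB displacement and its velocity are

$$Z=2\,\mathrm{Re}\langle a,\chi b\rangle,\qquad \frac{dZ}{dt}=\int_{r<R}I_Z\,l\,d\rho .$$

We define the maximal amplitude and the maximal current per unit energy:

$$A(R)=\sup_{\|\psi\|=1}|Z|=\|P_+\chi P_-\|,\qquad B(R)=\sup_{0\ne\psi\in D(h)}\frac{\int_{r<R}|I_Z|\,l\,d\rho}{\|\psi\|\,\|H\psi\|}. \tag{5}$$

The evolution preserves both norms, so bounds on $A$ and $B$ hold at all times.

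We call $a$ and $b$ band-limited if their spectral supports are compact and exclude zero. Such vectors are dense in the two subspaces. For them,

$$a_s=e^{-sh}a,\qquad b_s=e^{sh}b\qquad(s\geq0)$$

decay exponentially in the graph norm of $h$. Integrating $\frac{d}{ds}\langle a_s,\chi b_s\rangle$ and using $[h,\chi]=J\chi'$, we get

$$\langle a,\chi b\rangle=\int_0^\infty\langle a_s,J\chi'b_s\rangle\,ds . \tag{6}$$

This is the usual integral solution of a Sylvester equation [13]. Here $\chi'=-l/\sinh y$ for $y>y_R$, and $\chi'=0$ otherwise.

## 3. Main results and discussion

### 3.1. Dependence on the radius and the dimension

**Theorem 1.** *For $R>r_+$ put*

$$m_R=\sqrt{m^2+\frac{\xi^2}{R^2}},\qquad \varepsilon^2=\frac{\pi R}{l\,m_R\sqrt{R^2-r_+^2}} .$$

*Then*

$$\frac{1-7\varepsilon}{2m_R}\le A(R)\le\frac1{2m_R},\qquad \frac{1-7\varepsilon}{m_R}\le B(R)\le\frac1{m_R}. \tag{7}$$

*For the full field, with all angular modes allowed, (7) holds with the smallest value of $|\xi|$.*

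*Proof of the upper bounds.* We have $lm_R=(M^2+\nu^2\tanh^2y_R)^{1/2}$. Hence the constant Hermitian matrix

$$G=\frac{M\sigma_1+\nu\tanh y_R\,\sigma_3}{lm_R}$$

satisfies $G^2=1$. By (4),

$$\mathrm{Re}\langle hu,Gu\rangle=\int\frac{M^2+\nu^2\tanh y_R\tanh y}{lm_R}\,\frac{|u|^2}{\sinh y}\,dy\ \ge\ m_R\int|\chi'|\,|u|^2dy. \tag{8}$$

For $u=a_s$ the left side equals $-\frac12\frac d{ds}\langle a_s,Ga_s\rangle$. For $u=b_s$ it equals $\frac12\frac d{ds}\langle b_s,Gb_s\rangle$. Integrating over $s$,

$$\iint|\chi'||a_s|^2\,dy\,ds\le\frac{\|a\|^2}{2m_R},\qquad \iint|\chi'||b_s|^2\,dy\,ds\le\frac{\|b\|^2}{2m_R}.$$

The Cauchy-Schwarz inequality in (6) now gives $A\le1/(2m_R)$.

For the current, use $|I_Z|\le\kappa(|a|^2+|b|^2)$ and (8):

$$\int_{r<R}|I_Z|\,l\,d\rho\le\frac{\|a\|\|Ha\|+\|b\|\|Hb\|}{m_R}\le\frac{\|\psi\|\|H\psi\|}{m_R}.$$

*Proof of the lower bounds.* We may assume $\varepsilon<1/7$. Put $F=l/\sinh y_R$ and $\Omega=m_RF$, so that $\varepsilon^2=\pi\coth y_R/\Omega$. The matrix $W(y_R)$ has real orthonormal eigenvectors $e_\pm$ with eigenvalues $\pm\Omega$.

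Let $w=\varepsilon\tanh y_R$. Take $\phi=\sqrt{2/w}\,\sin[\pi(y-y_R)/w]$ on $[y_R,y_R+w]$, and $\phi=0$ elsewhere. Then $\|\phi\|=1$ and $\|\phi'\|=\varepsilon\Omega$.

For $y\ge y_R$ we have $\|W'(y)\|\le\Omega\coth y_R$. On the support of $\phi$, therefore, $\|W-W(y_R)\|\le\varepsilon\Omega$. On the same interval $|\chi'|\ge F(1-\varepsilon)$. The spectral theorem gives the second of the estimates

$$\|(h\mp\Omega)\phi e_\pm\|\le2\varepsilon\Omega,\qquad \|P_\mp\phi e_\pm\|\le2\varepsilon .$$

Choose the real vectors $a=P_+\phi e_+$ and $b=P_-\phi e_-$. Their norms are at most one, and $\|ha\|,\|hb\|\le(1+2\varepsilon)\Omega$. Since $|e_+^TJe_-|=1$ and $|\chi'|\le F$,

$$F(1-5\varepsilon)\le|\langle a,J\chi'b\rangle|=|\langle ha,\chi b\rangle-\langle a,\chi hb\rangle|\le2(1+2\varepsilon)\Omega A .$$

This proves the bound on $A$, because $(1-5\varepsilon)/(1+2\varepsilon)\ge1-7\varepsilon$.

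For $\psi=a+ib$ the current is $I_Z=2\kappa a^TJb$. The numerator of $B$ in (5) is then at least $2\kappa F(1-5\varepsilon)$, and the denominator is at most $2\kappa\Omega(1+2\varepsilon)$. This proves the bound on $B$.

Finally, $Z$ and $I_Z$ are sums over orthogonal angular modes. The upper bounds add by the Cauchy-Schwarz inequality, and the lowest mode supplies the lower bounds. ∎

For a spherical horizon without torsion, (2) and (7) give

$$A(R)=\frac{R\,\theta}{\sqrt{4m^2R^2+(d-2)^2}},\qquad 1-7\varepsilon\le\theta\le1. \tag{9}$$

Apart from the factor $\theta$, this increases with $R$ and decreases with $d$. It is a quantitative form of both trends reported in [11]. With the other parameters fixed, $A\sim R/d$ as $d\to\infty$. As $l\to\infty$ at fixed $m$, $R$ and $r_+$,

$$\frac{A_{d=5}}{A_{d=4}}\longrightarrow\sqrt{\frac{4m^2R^2+4}{4m^2R^2+9}} .$$

Torsion can remove the suppression. For $d=5$ and $\delta=\pm1$, one mode has $\xi=0$, so that $m_R=m$.

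Very near the horizon the lower bound in (7) is empty. There we can subtract the constant $l\rho_R/2$ from $\chi$ to get $A(R)\le l\rho_R/2$, so the amplitude vanishes as $R\to r_+$.

### 3.2. The exact saturation amplitude

Define

$$\lambda(M)=\int_0^\infty\frac{e^{-2Mn}}{\cosh n}\,dn=\frac12\left[\psi_0\!\left(\frac M2+\frac34\right)-\psi_0\!\left(\frac M2+\frac14\right)\right],$$

where $\psi_0$ is the digamma function. For example, $\lambda(2)=\pi/2-4/3$.

**Theorem 2.** *For every $m>0$ and every $\xi$, $\liminf_{R\to\infty}A(R)\ge l\lambda(ml)$. If $ml\ge2$, then also $A(R)\le l\lambda(ml)$ for every $R$, and hence*

$$\lim_{R\to\infty}A(R)=l\,\lambda(ml). \tag{10}$$

*This holds in each angular mode and for the full field.*

*Proof of the lower bound.* Fix $y_1>0$ and choose $R$ so that $y_R=qy_1$, with $q\to0$. The dilation $y\to qy$ turns $qh$ into $h_q=J\partial_y+qW(qy)$, and $\|h_q-h_0\|=O(q)$. The derivative of the dilated $\chi$ converges uniformly to $-(l/y)\mathbf 1_{y>y_1}$.

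Let $\mathcal J_\alpha$ denote the Bessel function. The normalized eigenfunctions of $h_0$ with energies $\pm k$ are

$$u_k^\pm=\sqrt{ky/2}\,\big(\mathcal J_{M-1/2}(ky),\ \pm\mathcal J_{M+1/2}(ky)\big)^T .$$

Take $a=\int\alpha(k)u_k^+dk$ and $b=\int\beta(k)u_k^-dk$, with real $\alpha,\beta\in C_c^\infty(0,\infty)$ of unit $L^2$ norm. Choose $g\in C_c(0,\infty)$ with $0\le g\le1$ and $g=1$ on their supports.

Apply (6), for $h_q$, to $g(h_q)a$ and $g(-h_q)b$. Norm resolvent convergence and the uniform exponential decay in $s$ allow the limit $q\to0$. Letting then $y_1\to0$, we obtain

$$\liminf_{R\to\infty}\frac{A(R)}l\ge\left|\iint\frac{\alpha(k)\beta(k')}{k+k'}\left[\int_0^\infty (u_k^+)^TJu_{k'}^-\,\frac{dy}y\right]dk\,dk'\right| .$$

The order of integration may be exchanged because, by the Bessel asymptotics, the truncated inner integrals are uniformly bounded on the supports.

For $p>0$, the integral $\int_0^\infty\mathcal J_{p-1}(ky)\mathcal J_p(k'y)\,dy$ equals $k^{p-1}/k'^p$ if $k<k'$ and vanishes if $k>k'$ ([14], Eq. 10.22.63). The bracket is therefore $-\frac12[\min(k,k')/\max(k,k')]^M$.

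In the variable $\log k$, the resulting operator is, up to sign, convolution with $e^{-M|v|}/(4\cosh\frac v2)$. This kernel is positive, so the norm is its integral over $v\in\mathbb R$, which is $\lambda(M)$.

*Proof of the upper bound.* We complete $\chi$ to a complex multiplier in the Euclidean half-plane $s\ge0$. The idea goes back to Nehari's theorem on Hankel forms [15]. Here the multiplier must also accommodate the two mass terms in $W$. Since $h$ is real, it suffices to treat real band-limited $a$ and $b$ of unit norm.

*Step 1: complex form of the equations.* Put

$$\mathcal D=\sinh y\,(\partial_s-i\partial_y)=\frac{\partial_s}{\sinh\rho}+i\partial_\rho,\qquad M+\frac{i\nu}{\cosh\rho}=\mathcal Me^{i\vartheta},\quad|\vartheta|<\frac\pi2 .$$

From the components of $a_s$ and $b_s$, form

$$U=e^{-i\pi/4}(a_{s,1}+ia_{s,2}),\qquad \tilde U=e^{-i\pi/4}(b_{s,1}-ib_{s,2}).$$

The equations $\partial_sa_s=-ha_s$ and $\partial_sb_s=hb_s$ read

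$$\mathcal DU=-\mathcal Me^{-i\vartheta}\,\overline U,\qquad \mathcal D\tilde U=-\mathcal Me^{i\vartheta}\,\overline{\tilde U}.$$

Therefore $V_\pm=(e^{i\vartheta/2}U\pm e^{-i\vartheta/2}\tilde U)/\sqrt2$ satisfy

$$\mathcal DV_\pm=-\mathcal M\overline{V_\pm}-\tfrac12\vartheta_\rho V_\mp,\qquad \vartheta_\rho=-\sin\vartheta\cos\vartheta\tanh\rho. \tag{11}$$

We also have

$$|V_+|^2+|V_-|^2=|a_s|^2+|b_s|^2,\qquad \mathrm{Re}\,[i(V_+^2-V_-^2)]=2a_s^Tb_s. \tag{12}$$

*Step 2: the multiplier.* For $0\le s\le\pi/2$, introduce Fermi coordinates of the hyperbolic plane:

$$\sinh n=\sinh\rho\,\sin s,\qquad \tanh x=\tanh\rho\,\cos s .$$

Differentiation gives

$$\mathcal Dn=\frac{\cos s+i\cosh\rho\,\sin s}{\cosh n},\qquad |\mathcal Dn|=1,\qquad \mathcal Dx=iS\,\mathcal Dn,\qquad S=\frac1{\cosh n}.$$

For $s\ge\pi/2$, continue them by $n=\rho$ and $x=0$. Let $X=\min(x,\rho_R)$. Almost everywhere, $|\mathcal Dn|=1$ and $\mathcal DX=i\,\eta S\,\mathcal Dn$, where $\eta\in\{0,1\}$.

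Define

$$\Lambda(n)=\int_0^\infty\frac{e^{-2Mp}\,dp}{\cosh(n+p)},\qquad \Xi=K\Lambda,\qquad K(n)=\min(1+3n,\,3).$$

Then $\Lambda(0)=\Xi(0)=\lambda(M)$ and $\Lambda'=2M\Lambda-S$. Moreover $\Lambda'=-\omega\Lambda$ with $0\le\omega\le1$, so $S=(2M+\omega)\Lambda$. We claim that for $M\ge2$,

$$|\Lambda'+\eta S|\le2M\Lambda,\qquad |\Xi'-\eta S|\le(2M-1)\Xi. \tag{13}$$

The first inequality is immediate. For the second, note that $K'\in\{0,3\}$ and $1\le K\le3$. If $\eta=0$, then $|\Xi'|=|K'-\omega K|\Lambda\le3\Lambda\le(2M-1)\Xi$. If $\eta=1$, then

$$0\le\frac{S-\Xi'}\Lambda=2M+\omega(1+K)-K'\le2M+1+K-K'\le(2M-1)K .$$

The last step holds when $K'=3$ because $K\ge1$. It holds when $K'=0$ and $K=3$ because $4M\ge7$.

*Step 3: positivity.* Set

$$Q=(\Lambda-iX)V_+^2+(\Xi+iX)V_-^2 .$$

By (11),

$$\begin{aligned}-\mathrm{Re}\,\mathcal DQ={}&2\mathcal M\big(\Lambda|V_+|^2+\Xi|V_-|^2\big)+\vartheta_\rho(\Lambda+\Xi)\,\mathrm{Re}(V_+V_-)\\&-\mathrm{Re}\big\{\mathcal Dn\,[(\Lambda'+\eta S)V_+^2+(\Xi'-\eta S)V_-^2]\big\}.\end{aligned}$$

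Now $2(\mathcal M-M)=2\mathcal M(1-\cos\vartheta)\ge M\sin^2\vartheta\ge2\sin^2\vartheta$. Together with (13) and $|\vartheta_\rho|\le|\sin\vartheta|$, this gives

$$-\mathrm{Re}\,\mathcal DQ\ge2\Lambda\sin^2\vartheta\,|V_+|^2+\Xi|V_-|^2-(\Lambda+\Xi)|\sin\vartheta|\,|V_+||V_-|\ge0 .$$

The final inequality holds because $(1+K)^2\le8K$ for $1\le K\le3$.

*Step 4: integration.* We have shown that $\partial_s\mathrm{Re}\,Q+\partial_y\mathrm{Im}\,Q\le0$. Integrate this over rectangles exhausting $s>0$, $y>0$.

The multipliers are bounded and locally Lipschitz. The functions $a_s$ and $b_s$ vanish at both ends of the $y$ axis. They decay exponentially in $s$ in the graph norm, which controls the supremum norm. Hence only the side $s=0$ contributes in the limit, and $\int\mathrm{Re}\,Q(0,y)\,dy\ge0$.

On that side $n=0$ and $X=\chi/l$. By (12),

$$0\le\int\mathrm{Re}\,Q(0,y)\,dy\le\lambda\,(\|a\|^2+\|b\|^2)-\frac2l\langle a,\chi b\rangle .$$

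Replacing $b$ by $-b$ if necessary, we obtain $|\langle a,\chi b\rangle|\le l\lambda$. The bound is uniform in $\xi$, so it also holds for the full field. ∎

The bounds $1-n^2/2\le1/\cosh n\le1$ give

$$\frac1{2m}\left(1-\frac1{4m^2l^2}\right)\le l\lambda(ml)<\frac1{2m}.$$

For $ml\geq2$, the maximal ZB on this black hole is thus strictly smaller than in flat space. The deficit depends only on $m$ and the AdS radius. In particular, the dimensional suppression (9) disappears completely as $R\to\infty$.

### 3.3. Dependence on time

Define

$$N_\pm=\sigma_3\cosh y\pm i\sigma_1\sinh y,\qquad C_\pm=2(\nu\pm iM)(2h\mp i)^{-1}.$$

Since $N_\pm^\dagger N_\pm=e^{\mp2y\sigma_2}$ and $y>0$, these operators determine both the position $y$ and the velocity $dy/dt=-\kappa\sigma_2$.

**Theorem 3.** *If $e^y\psi\in L^2$, then $e^ye^{-iHt}\psi\in L^2$ for all $t$, and*

$$e^{iHt}N_\pm e^{-iHt}\psi=C_\pm\psi+e^{(2iH\pm\kappa)t}(N_\pm-C_\pm)\psi. \tag{14}$$

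*With $\varphi_\pm=(N_\pm-C_\pm)\psi$ and $\|\psi\|=1$, it follows that*

$$\left\langle\frac{r^2+r_+^2}{r^2-r_+^2}\right\rangle_t=\left\langle\frac{4(M^2+\nu^2)}{4h^2+1}\right\rangle+\frac12\sum_\pm e^{\pm2\kappa t}\|\varphi_\pm\|^2+\sum_\pm e^{\pm\kappa t}\,\mathrm{Re}\langle C_\pm\psi,e^{2iHt}\varphi_\pm\rangle. \tag{15}$$

*Proof.* On elements of $D(h)$ with bounded support, (3) gives

$$\{h,\sigma_1\sinh y\}=\sigma_3\cosh y+2M,\qquad \{h,\sigma_3\cosh y\}=-\sigma_1\sinh y+2\nu .$$

Hence $\{h,N_\pm\}=\pm iN_\pm+2(\nu\pm iM)$, or equivalently

$$(N_\pm-C_\pm)h=(\pm i-h)(N_\pm-C_\pm).$$

First take $\psi\in C_c^\infty(0,\infty)$. By finite propagation speed, $e^{-iHt}\psi$ has bounded support, locally uniformly in $t$. Thus $\varphi_\pm(t)=(N_\pm-C_\pm)e^{-iHt}\psi$ lies in $D(h)$ and satisfies $\dot\varphi_\pm=(iH\pm\kappa)\varphi_\pm$. Solving this equation gives (14).

The general case follows by approximation in the norm $\|e^y\psi\|$, because $N_\pm$ are closed operators. Finally,

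$$\frac{r^2+r_+^2}{r^2-r_+^2}=\cosh2y=\frac12\sum_\pm N_\pm^\dagger N_\pm ,$$

so (15) follows by taking squared norms in (14). ∎

Equation (14) is the black hole counterpart of Schrödinger's formula $\alpha(t)=pH^{-1}+e^{2iHt}(\alpha-pH^{-1})$ [5, 6]. Closed Heisenberg equations for $\cos2x$ in the nonrelativistic Pöschl-Teller problem were obtained by Odake and Sasaki [16]. The anticommutator relations above, which produce the ZB term, are specific to the Dirac operator.

The first two terms of (15) have the form of geodesic infall, and the last term is the trembling. Its time factors $e^{(2iE\pm\kappa)t}$ contain only the energy and the surface gravity. Dimension and torsion change the coefficients through the single number $\nu$. This explains why the time dependence has the same form in every dimension. The growing exponentials do not conflict with Theorem 1, since the observable in (15) diverges at the horizon.

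## 4. Discussion

The maximal ZB inside a radius $R$ is set by the local Compton length $1/m_R$, although the spectrum has no gap. Dimension and torsion act through the angular contribution to $m_R$. This contribution fades at large distance, and for $ml\ge2$ the amplitude saturates at the exact value (10).

The growth of the current away from the horizon cannot continue indefinitely. By (7), the integral of $|I_Z|$ over the whole proper distance is at most $\|\psi\|\|H\psi\|/m$. The packets in [11] are built from purely ingoing modes of real energy. Such modes carry nonzero flux through infinity, so they do not satisfy the reflecting condition. Our results concern normalizable states that do satisfy it.

The proof of the upper bounds in (7) uses only the anticommutation of the matrices and the vanishing of the boundary terms in (4). It therefore applies to other functions $f$, including the Schwarzschild-Tangherlini one. All results refer to one-particle Dirac theory with energies defined by the Killing time. We make no claim about observability after second quantization, for which see [8].

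One case remains incomplete. For $0<ml<2$, we have proved only that the lower and upper limits of $A(R)$ as $R\to\infty$ lie between $l\lambda(ml)$ and $1/(2m)$. Whether (10) holds in this range is open.
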